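\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\kx}{K[x]}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lcm}{\operatorname{lcm}}

\title[Recursivity of residual polynomial operators]{A short proof of the recursivity of residual polynomial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an inductive valuation on $\kx$, over an arbitrary valued field $(K,v)$. Moraes de Oliveira and Nart proved that its residual polynomial operator can be computed by recursion along a MacLane chain, and they gave explicit formulas for the correcting factors.

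We give a short proof of their theorem, for the same operators and with the same factors. The rational functions on which these operators depend are shown to arise from successive unimodular substitutions in two variables. The formulas follow by inverting these substitutions.
\end{abstract}

\maketitle

\section*{Introduction}

In the 1920s, \O. Ore attached residual polynomials to the sides of a Newton polygon, in order to split primes in number fields \cite{ore}. In 1936, S. MacLane introduced the chains of augmented valuations
$$
\mu_0\;<\;\mu_1\;<\;\cdots\;<\;\mu_r
$$
which make it possible to iterate this method \cite{mcla}. Residual polynomials of higher order are due to J. Montes \cite{montes,HN}. They were interpreted in the graded algebra of $\mu_r$ by Fern\'andez, Gu\`ardia, Montes and Nart \cite{ResidualIdeals}. All these works deal with discrete valuations of rank one.

M. Vaqui\'e extended the theory of augmentations to all valued fields \cite{Vaq}. In this generality, the residual polynomial operators are defined inside the graded algebra \cite{KeyPol}, and they are a basic tool for factorization over henselian fields \cite{Hensel}. N. Moraes de Oliveira and E. Nart made them computable in \cite{MN}. They attach to a MacLane chain some fields $\ka_0\subset\cdots\subset\ka_r$, elements $z_i\in\ka_{i+1}$, and operators $R_i$ with values in $\ka_i[y]$. Their main theorem \cite[Thm. 5.16]{MN} expresses each non-zero coefficient of $R_r(f)$ as an explicit power of $z_{r-1}$ times $R_{r-1}(a)(z_{r-1})$, where $a$ is a coefficient of the expansion of $f$ in powers of the last key polynomial.

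The difficulty lies in the explicit power. The operator $R_i$ depends on rational functions $\pi_{i,1},\dots,\pi_{i,n}$ whose values are a basis of a certain group, and the functions of two consecutive levels have to be compared. In \cite{MN}, the new basis is given by a triangular matrix, and it is shown to be a basis by a computation of indices. The comparison is then derived from identities between three $n\times n$ rational matrices. This takes six lemmas and three propositions \cite[3.7, 3.8, 3.10, 3.12--3.17]{MN}. We know of no other proof for arbitrary value groups.

In this paper, those nine statements are replaced by Proposition \ref{monomial}. We interpolate a sequence of monomials between the key polynomial $\phi_i$ and the function $Y_i$ whose residue is $z_i$. Two consecutive monomials are related by a substitution in two variables, of determinant one. Inverting it yields at once the basis and the explicit power.

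For $n=1$ there is a single substitution, and one recovers the rank-one computation of \cite{ResidualIdeals}. Substitutions of this kind also occur in D. Duval's rational Puiseux expansions \cite{duval}, and chaining them is the classical way to complete a primitive vector to a basis of a lattice. Our contribution is to recognize such a chain behind the functions and constants of \cite{MN}. The short passage from Proposition \ref{monomial} to the theorem follows \cite{MN}.

Section \ref{secVals} recalls the theorem of MacLane and Vaqui\'e on augmented valuations, which is the only result quoted without proof. Section \ref{secInd} deals with the rational functions of a MacLane chain. In section \ref{secR} we prove the recursive formula (Theorem \ref{main}). For completeness, we then reprove the known description of the fields $\ka_i$ which turns this formula into an algorithm.

\section{Valuations on $\kx$ and their augmentations}\label{secVals}

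We fix a valued field $(K,v)$, with value group $\g$ and residue field $k$, and we write $\g_\Q=\g\otimes\Q$. Every valuation $\mu$ on $\kx$ in this paper extends $v$ and maps non-zero polynomials into $\g_\Q$. Thus, it extends to $K(x)$, and we put $\g_\mu=\mu(K(x)^*)$.

The graded algebra of $\mu$ is the domain
$$
\G_\mu=\bigoplus\nolimits_{\alpha\in\g_\mu}\{f\in\kx\mid\mu(f)\ge\alpha\}/\{f\in\kx\mid\mu(f)>\alpha\}.
$$
A non-zero $f\in\kx$ has an initial term $H_\mu(f)\ne0$, which is its class in degree $\mu(f)$. The map $H_\mu$ is multiplicative, so it extends to a homomorphism from $K(x)^*$ to $\operatorname{Frac}(\G_\mu)^*$. If $f=\sum_sf_s$ is a sum of polynomials with $\mu(f_s)\ge\mu(f)$ for all $s$, then
\begin{equation}\label{sum}
H_\mu(f)=\sum\nolimits_{\mu(f_s)=\mu(f)}H_\mu(f_s).
\end{equation}

We write $g\mid_\mu f$ when $H_\mu(g)$ divides $H_\mu(f)$ in $\G_\mu$. A monic $\phi\in\kx$ is a \emph{key polynomial} for $\mu$ if $H_\mu(\phi)$ is a prime element, and $\phi\nmid_\mu a$ whenever $a\ne0$ and $\deg a<\deg\phi$. Such a $\phi$ is irreducible, since it would $\mu$-divide one factor of any proper factorization.

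Given a key polynomial $\phi$ and $\ga\in\g_\Q$ with $\ga>\mu(\phi)$, the \emph{augmentation} $\mu'=[\mu;\phi,\ga]$ is defined on $\phi$-expansions by
\begin{equation}\label{aug}
\mu'\Big(\sum\nolimits_sa_s\phi^s\Big)=\min\nolimits_s\{\mu(a_s)+s\ga\},\qquad \deg a_s<\deg\phi.
\end{equation}

\begin{proposition}[{\cite[Thm. 1.2, Prop. 1.3]{Vaq}, \cite[Prop. 7.2]{KeyPol}}]\label{MLV}
The map $\mu'$ is a valuation on $\kx$. Every non-zero $f\in\kx$ satisfies $\mu(f)\le\mu'(f)$, with equality exactly when $\phi\nmid_\mu f$.
\end{proposition}

Hence, the identity of $\kx$ induces a graded homomorphism $\G_\mu\to\G_{\mu'}$. It sends $H_\mu(f)$ to $H_{\mu'}(f)$ if $\phi\nmid_\mu f$, and to zero otherwise. The following consequence is well known.

\begin{lemma}\label{units}
The set $U$ of non-zero homogeneous elements in the image of $\G_\mu\to\G_{\mu'}$ is a multiplicative group, and $U=\{H_{\mu'}(a)\mid a\ne0,\ \deg a<\deg\phi\}$.
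\end{lemma}

\begin{proof}
The set $U=\{H_{\mu'}(f)\mid\phi\nmid_\mu f\}$ is closed under products and contains all these $H_{\mu'}(a)$. If $\phi\nmid_\mu f$, then $f$ is prime to $\phi$, so that $fb=1+q\phi$ with $\deg b<\deg\phi$. Since $\phi\nmid_\mu fb$, we have $\mu(q\phi)\ge0$. Thus, $\mu'(q\phi)>0$ and $H_{\mu'}(f)^{-1}=H_{\mu'}(b)\in U$. Therefore, $U$ is a group, and each of its elements, being an inverse, has the stated form.
\end{proof}

\section{Inductive valuations}\label{secInd}

\subsection{MacLane chains}
For the rest of the paper, we fix a \emph{MacLane chain} of an inductive valuation $\mu$:
$$
v=\mu_{-1}\ \stackrel{\phi_0,\ga_0}\lra\ \mu_0\ \stackrel{\phi_1,\ga_1}\lra\ \cdots\ \stackrel{\phi_r,\ga_r}\lra\ \mu_r=\mu.
$$
This means that $\phi_0$ is monic of degree one, $\mu_0$ is obtained from $v$, $\phi_0$ and $\ga_0\in\g_\Q$ by the rule (\ref{aug}), and
$$
\mu_{i+1}=[\mu_i;\phi_{i+1},\ga_{i+1}],\qquad \phi_{i+1}\nmid_{\mu_i}\phi_i,\qquad 0\le i<r.
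$$

We abbreviate $\G_i=\G_{\mu_i}$ and $H_i=H_{\mu_i}$, and we let $\G_{-1}$ be the graded algebra of $v$ on $K$. Let $\Delta_i\subset\G_i$ be the piece of degree zero, and $\rho_i\colon\G_i\to\G_{i+1}$ the canonical homomorphism. For $1\le i\le r$, let $U_i\subset\G_i$ be the group of Lemma \ref{units}, and put $U_0=H_0(K^*)$.

The ring $\ka_i=\rho_{i-1}(\Delta_{i-1})$ consists of zero and the elements of degree zero in $U_i$. Hence, it is a field. The maps $\rho_i$ embed each of these fields in the next one, and we write
$$
k=\ka_0\subset\ka_1\subset\cdots\subset\ka_r.
$$

\begin{lemma}\label{stable}
If $0\le t<i\le r$, then $\mu_i(\phi_t)=\ga_t$ and $H_i(\phi_t)=\rho_{i-1}(H_{i-1}(\phi_t))\in U_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. By Proposition \ref{MLV}, it suffices to see that $\phi_i\nmid_{\mu_{i-1}}\phi_t$. For $i=t+1$, this is part of the definition of the chain. For $i>t+1$, it holds because the prime $H_{i-1}(\phi_i)$ cannot divide the unit $H_{i-1}(\phi_t)$.
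\end{proof}

Let $M_i\subset K(x)^*$ be the group generated by $K^*$ and $\phi_0,\dots,\phi_{i-1}$. By Lemma \ref{stable}, the valuations $\mu_{i-1},\dots,\mu_r$ agree on $M_i$, we have $H_i(M_i)\subset U_i$ for $i\le r$, and
\begin{equation}\label{transfer}
\rho_i\left(H_i(\phi_i^s\,g)\right)=H_{i+1}(\phi_i^s\,g),\qquad g\in M_i,\quad s\ge0,\quad 0\le i<r.
\end{equation}

\subsection{Finitely generated groups of values}
By (\ref{aug}) and Lemma \ref{stable}, we have $\g_{\mu_i}=\g+\Z\ga_0+\cdots+\Z\ga_i$. Let $e_i$ be the order of $\ga_i$ modulo $\g_{\mu_{i-1}}$, and $h_i=e_i\ga_i$.

We fix any finitely generated subgroup $\g_{-1}\subset\g$ which is large enough to have
$$
h_i\in\g_{i-1},\quad 0\le i\le r,\qquad\mbox{where}\quad\g_i=\g_{-1}+\Z\ga_0+\cdots+\Z\ga_i.
$$
Then, $e_i$ is also the order of $\ga_i$ modulo $\g_{i-1}$, and consequently
\begin{equation}\label{cap}
\g_i\cap\g_{\mu_{i-1}}=\g_{i-1}.
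\end{equation}
The groups $\g_{-1}\subset\cdots\subset\g_r$ are torsion-free and each has finite index in the next one. Thus, they are all free of the same rank $n$.

\subsection{Rational functions attached to the chain}
Following \cite{MN}, we construct functions $\pi_{i,1},\dots,\pi_{i,n}\in M_i$ whose values $\iota_{i,j}=\mu(\pi_{i,j})$ are a basis of $\g_{i-1}$. If $\Pi_i$ is the group generated by such functions, then $\mu\colon\Pi_i\to\g_{i-1}$ is an isomorphism. We denote its inverse by $u\mapsto\pi_i^u$, and we put
$$
Y_i=\phi_i^{e_i}\,\pi_i^{-h_i},\qquad\mbox{so that}\quad\mu(Y_i)=0.
$$

To start, take any $\pi_{0,1},\dots,\pi_{0,n}\in K^*$ whose values are a basis of $\g_{-1}$. Assume that level $i\le r$ has been constructed, and write
$$
\ga_i=\sum\nolimits_{j=1}^n(h_{i,j}/e_{i,j})\,\iota_{i,j},
$$
where the fractions are in lowest terms and $e_{i,j}>0$. For $1\le j\le n+1$, let $e'_{i,j}=\lcm(e_{i,1},\dots,e_{i,j-1})$. Thus, $e'_{i,1}=1$, while $e'_{i,n+1}$ is the order $e_i$ of $\ga_i$ modulo $\g_{i-1}$.

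Our proof rests on the monomials
$$
Y_{i,j}=\phi_i^{e'_{i,j}}\prod\nolimits_{t<j}\pi_{i,t}^{-e'_{i,j}h_{i,t}/e_{i,t}},\qquad 1\le j\le n+1.
$$
They have integer exponents, and they lead from $Y_{i,1}=\phi_i$ to $Y_{i,n+1}=Y_i$.

For $j\le n$, the number $d_{i,j}=\gcd(e_{i,j},e'_{i,j})$ is equal to $\gcd(e_{i,j},h_{i,j}e'_{i,j})$. Let $\ell_{i,j}$, $\ell'_{i,j}$ be the integers determined by
\begin{equation}\label{bezout}
\ell_{i,j}\,h_{i,j}e'_{i,j}+\ell'_{i,j}\,e_{i,j}=d_{i,j},\qquad 0\le\ell_{i,j}<e_{i,j}/d_{i,j}.
\end{equation}

\begin{definition}\label{defpi}
The functions of level $i+1$ are
$$
\pi_{i+1,j}=Y_{i,j}^{\ell_{i,j}}\,\pi_{i,j}^{\ell'_{i,j}}\in M_{i+1},\qquad 1\le j\le n.
$$
The integer $L'_i$ and the homomorphism $L_i\colon\g_{i-1}\to\Z$ are given by
$$
L'_i=\ell'_{i,1}\cdots\ell'_{i,n},\qquad L_i(\iota_{i,j})=\ell_{i,j}\,\ell'_{i,j+1}\cdots\ell'_{i,n}.
$$
\end{definition}

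The next result shows that the construction can be continued, and it compares the two levels.

\begin{proposition}\label{monomial}
The values of $\pi_{i+1,1},\dots,\pi_{i+1,n}$ are a basis of $\g_i$, and
$$
\phi_i^s\,\pi_i^u=\pi_{i+1}^{u+s\ga_i}\;Y_i^{L'_is-L_i(u)},\qquad\forall\,(s,u)\in\Z\times\g_{i-1}.
$$
\end{proposition}

\begin{proof}
Fix $j\le n$, and write $p=e_{i,j}/d_{i,j}$, $q=h_{i,j}e'_{i,j}/d_{i,j}$, $\ell=\ell_{i,j}$, $\ell'=\ell'_{i,j}$. Since $e'_{i,j+1}=p\,e'_{i,j}$, the definitions give
$$
Y_{i,j+1}=Y_{i,j}^{\,p}\,\pi_{i,j}^{-q},\qquad \pi_{i+1,j}=Y_{i,j}^{\,\ell}\,\pi_{i,j}^{\ell'}.
$$
By (\ref{bezout}), this substitution has determinant $p\ell'+q\ell=1$. Its inverse is
$$
Y_{i,j}=Y_{i,j+1}^{\,\ell'}\,\pi_{i+1,j}^{\,q},\qquad \pi_{i,j}=Y_{i,j+1}^{-\ell}\,\pi_{i+1,j}^{\,p}.
$$
Hence, modulo the group $\Pi_{i+1}$ generated by $\pi_{i+1,1},\dots,\pi_{i+1,n}$, we have
$$
Y_{i,j}\equiv Y_{i,j+1}^{\,\ell'_{i,j}},\qquad\pi_{i,j}\equiv Y_{i,j+1}^{-\ell_{i,j}},\qquad 1\le j\le n.
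$$
Iterating the first congruence until we reach $Y_{i,n+1}=Y_i$, we obtain
$$
\phi_i=Y_{i,1}\equiv Y_i^{L'_i},\qquad \pi_{i,j}\equiv Y_i^{-L_i(\iota_{i,j})}.
$$
Therefore, for all $(s,u)\in\Z\times\g_{i-1}$, the function
$$
w=\phi_i^s\,\pi_i^u\,Y_i^{L_i(u)-L'_is}
$$
belongs to $\Pi_{i+1}$. Its value $u+s\ga_i$ is an arbitrary element of $\g_i$. The values of the $\pi_{i+1,j}$ clearly lie in $\g_i$, so they generate this group. They are a basis because $\g_i$ is free of rank $n$. Finally, $w=\pi_{i+1}^{u+s\ga_i}$, since this is the only element of $\Pi_{i+1}$ with value $u+s\ga_i$.
\end{proof}

\begin{remark}
{\rm These objects are exactly those of \cite[Secs. 3.2, 3.3]{MN}. The integers $e'_{i,j}$ are defined there by $e'_{i,1}=1$ and $e'_{i,j+1}=e'_{i,j}e_{i,j}/d_{i,j}$, which is the recurrence of the least common multiple. Writing out $Y_{i,j}$ in Definition \ref{defpi} gives the formula of \cite[Def. 3.9]{MN}. Taking values and using (\ref{bezout}), we find
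$$
\iota_{i+1,j}=(d_{i,j}/e_{i,j})\,\iota_{i,j}+\ell_{i,j}e'_{i,j}\sum\nolimits_{t>j}(h_{i,t}/e_{i,t})\,\iota_{i,t},
$$
which is the basis of \cite[Lem. 3.8]{MN}. This expression is not needed below.}
\end{remark}

\section{Residual polynomial operators}\label{secR}

\subsection{Definition of the operators $R_i$}
Let $0\le i\le r$. A non-zero $f\in\kx$ has \emph{attainable $\mu_i$-value} if $\mu_i(f)\in\g_i$. Since $\g_{\mu_i}=\g+\g_i$, this can always be achieved by multiplying $f$ by a constant. For such an $f$, with $\phi_i$-expansion $f=\sum_sa_s\phi_i^s$, put
$$
I=\{s\mid\mu_{i-1}(a_s)+s\ga_i=\mu_i(f)\},\qquad s_i(f)=\min I,\qquad u_i(f)=\mu_{i-1}\left(a_{s_i(f)}\right).
$$
Geometrically, $(s_i(f),u_i(f))$ is the leftmost point at which the Newton polygon of $f$ meets its supporting line of slope $-\ga_i$.

If $s,s'\in I$, then $(s-s')\ga_i\in\g_{\mu_{i-1}}$. Thus, every element of $I$ has the form $s_j=s_i(f)+je_i$ with $j\ge0$. By (\ref{cap}),
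\begin{equation}\label{line}
\mu_{i-1}(a_{s_j})=u_i(f)-jh_i\in\g_{i-1},\qquad\forall\,s_j\in I.
\end{equation}

\begin{definition}[{\cite[Def. 5.2]{MN}}]\label{defR}
The residual polynomial of $f$ is
$$
R_i(f)=\sum\nolimits_{j\ge0}c_j\,y^j\in\ka_i[y],\qquad
c_j=\begin{cases}
H_i\Big(a_{s_j}\big/\pi_i^{\mu_{i-1}(a_{s_j})}\Big),&\mbox{ if }s_j\in I,\\
0,&\mbox{ if }s_j\not\in I.
\end{cases}
$$
\end{definition}

For $s_j\in I$, the coefficient $c_j$ lies in $\ka_i^*$ because it is an element of $U_i$ of degree zero.

Let $y_i=H_i(Y_i)\in\Delta_i$. For $i<r$, let $z_i=\rho_i(y_i)$. By (\ref{transfer}), $z_i=H_{i+1}(Y_i)\in\ka_{i+1}^*$.

\begin{lemma}\label{initial}
Let $s=s_i(f)$, $u=u_i(f)$. Then, $H_i(f)=H_i(\phi_i^s\pi_i^u)\,R_i(f)(y_i)$.
\end{lemma}

\begin{proof}
For $s_j\in I$ we have $a_{s_j}\phi_i^{s_j}=\phi_i^s\pi_i^u\cdot\big(a_{s_j}/\pi_i^{u-jh_i}\big)\cdot Y_i^j$. By (\ref{line}), the initial term of this product is $H_i(\phi_i^s\pi_i^u)\,c_j\,y_i^j$. By (\ref{sum}), these terms add up to $H_i(f)$.
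\end{proof}

\subsection{The recursive formula}
For $0\le i<r$ and a polynomial $a$ with attainable $\mu_i$-value, consider the correcting factor
$$
\epsilon_i(a)=z_i^{\,L'_i\,s_i(a)-L_i(u_i(a))}\in\ka_{i+1}^*.
$$

We can now prove \cite[Thm. 5.16]{MN}.

\begin{theorem}\label{main}
Let $f\in\kx$ have attainable $\mu$-value and $\phi_r$-expansion $f=\sum_sa_s\phi_r^s$. Let $c_j$ be a non-zero coefficient of $R_r(f)$, and $s_j=s_r(f)+je_r$. Then, $\mu_{r-1}(a_{s_j})\in\g_{r-1}$ and
$$
c_j=\begin{cases}
\overline{a_{s_j}/\pi_0^{v(a_{s_j})}},&\mbox{ if }r=0,\\[4pt]
\epsilon_{r-1}(a_{s_j})\,R_{r-1}(a_{s_j})(z_{r-1}),&\mbox{ if }r>0,
\end{cases}
$$
where the bar denotes the residue class in $k$.
\end{theorem}

\begin{proof}
The first assertion is contained in (\ref{line}). For $r=0$, the formula is Definition \ref{defR}, read through the identification $k=\ka_0$.

Let $r>0$, and write $i=r-1$, $a=a_{s_j}$, $s=s_i(a)$, $u=u_i(a)$. Thus, $\mu_i(a)=u+s\ga_i$. Since $\deg a<\deg\phi_r$, we have $\rho_i(H_i(a))=H_r(a)$. We apply $\rho_i$ to the identity of Lemma \ref{initial} for the polynomial $a$. By (\ref{transfer}) and Proposition \ref{monomial},
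$$
H_r(a)=H_r(\phi_i^s\pi_i^u)\,R_i(a)(z_i)=H_r\big(\pi_r^{\mu_i(a)}\big)\,z_i^{\,L'_is-L_i(u)}\,R_i(a)(z_i).
$$
Division by $H_r\big(\pi_r^{\mu_i(a)}\big)$ gives $c_j=\epsilon_i(a)\,R_i(a)(z_i)$.
\end{proof}

\subsection{Computation of the fields $\ka_i$}
To run the recursion, one needs a presentation of the tower $\ka_0\subset\cdots\subset\ka_r$. The following facts are known, and they were not used above. The proof adapts arguments of \cite[Secs. 3, 4]{KeyPol} and \cite[Cor. 5.13]{MN}.

\begin{proposition}\label{tower}\mbox{\null}
\begin{enumerate}
\item For $0\le i\le r$, the ring $\Delta_i$ is the polynomial ring $\ka_i[y_i]$. In particular, $\ka_i$ is its maximal subfield.
\item For $0\le i<r$, the polynomial $\phi_{i+1}$ has attainable $\mu_i$-value, $\psi_i=R_i(\phi_{i+1})$ is monic, and $y\mapsto z_i$ induces an isomorphism $\ka_i[y]/(\psi_i)\simeq\ka_{i+1}$.
\end{enumerate}
\end{proposition}

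\begin{proof}
Let $x_i=H_i(\phi_i)$. By (\ref{sum}) and (\ref{aug}), a non-empty sum $\sum_sH_i(a_s)x_i^s$ of terms of the same degree, with $a_s\ne0$ and $\deg a_s<\deg\phi_i$, is equal to $H_i(\sum_sa_s\phi_i^s)\ne0$. Moreover, the initial term of every non-zero polynomial is such a sum. By Lemma \ref{units}, this means that $\G_i$ is a polynomial ring in $x_i$ over the image of $\rho_{i-1}$. Hence, $x_i$ is not a unit, and $y_i$ is transcendental over $\ka_i$. A term $H_i(a_s)x_i^s$ of degree zero has $s=me_i$ for some $m\ge0$, so it is equal to $H_i(a_s\pi_i^{mh_i})\,y_i^m\in\ka_i\,y_i^m$. This proves (1).

Now, write $H_i(\phi_{i+1})=\sum_{s\in I}H_i(a_s)x_i^s$ in terms of the $\phi_i$-expansion of $\phi_{i+1}$, and let $t=\max I$. Since $U_i$ is a group, for $s\in I$ we have $H_i(a_s)/H_i(a_t)=H_i(b_s)$, with $\deg b_s<\deg\phi_i$ and $b_t=1$. Then, $\phi_{i+1}\mid_{\mu_i}\sum_{s\in I}b_s\phi_i^s$, so that $\deg\phi_{i+1}\le t\deg\phi_i$. As $\phi_{i+1}$ is monic, this forces $a_t=1$. Therefore, $\mu_i(\phi_{i+1})=t\ga_i\in\g_i$ and $\psi_i$ is monic.

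If the non-unit $x_i$ divided the prime $H_i(\phi_{i+1})$, these elements would be associate, contradicting $\phi_{i+1}\nmid_{\mu_i}\phi_i$. Thus, $s_i(\phi_{i+1})=0$, and Lemma \ref{initial} shows that $H_i(\phi_{i+1})$ is a unit times $\psi_i(y_i)$. By Proposition \ref{MLV}, the surjection $\rho_i\colon\Delta_i\to\ka_{i+1}$ has kernel $\Delta_i\cap\psi_i(y_i)\G_i=\psi_i(y_i)\Delta_i$. Together with (1), this proves (2).
\end{proof}

The operator $R_0$ requires only reduction to $k$. Once $\ka_i$ and $R_i$ are available, Proposition \ref{tower} provides $\ka_{i+1}$ and $z_i$. Then Theorem \ref{main}, applied to the chain truncated at $\mu_{i+1}$, provides $R_{i+1}$. In this way, $\ka_r$ and $R_r$ are obtained from $\phi_i$-expansions and arithmetic in the value groups and in the fields $\ka_i$.

\end{document}
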